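\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Equivariant Minkowski valuations]{A short proof of the classification of $GL(n)$ equivariant Minkowski valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B45; Secondary 52A20}

\begin{abstract}
A short and self-contained proof of Wannerer's classification of continuous $GL(n)$ equivariant Minkowski valuations is given. It rests on halving a simplex and on a maximum principle. Ludwig's classification for bodies containing the origin, on which the original proof depends, is not used and follows as a special case.
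\end{abstract}

\maketitle

\section{Introduction}

Centroid bodies and difference bodies are two of the basic constructions of affine convex geometry. Both commute with linear maps, and after a normalization both are valuations with respect to Minkowski addition. Ludwig \cite{Ludwig} discovered that these properties essentially characterize them on convex bodies containing the origin, and Wannerer \cite{Wannerer} extended her classification to all convex bodies. In this article we prove both results by one elementary argument.

We write $\calK^n$ for the set of nonempty compact convex subsets of $\RR^n$ with the Hausdorff metric, and $\calK^n_0$ for those containing the origin. Throughout, $n\geq2$. The support function of $K\in\calK^n$ is $h(K,x)=\max_{y\in K}\langle x,y\rangle$. Square brackets denote convex hulls, and $K_o$ is the convex hull of $K\cup\{0\}$.

\begin{definition}
A map $\Phi$ from $\calK^n$ or $\calK_0^n$ to $\calK^n$ is a \emph{Minkowski valuation} if
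$$\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$$
for all $K,L$ in its domain with convex union. Real valued valuations are defined by the same equation. We call $\Phi$ \emph{$GL(n)$ equivariant} if, for some $q\in\RR$,
\begin{equation}\label{eq:equi}
\Phi(\phi K)=|\det\phi|^q\,\phi\Phi K
\end{equation}
holds for all $K$ and all $\phi\in GL(n)$. We say that $\Phi$ has \emph{weight} $q$ if \eqref{eq:equi} holds whenever $\det\phi>0$.
\end{definition}

Having weight $q$ is the same as being $SL(n)$ equivariant and homogeneous of degree $nq+1$. The \emph{moment vector} $m(K)$ and the \emph{moment body} $\rmM K$, which is a dilate of the centroid body, are defined by
$$m(K)=\int_K y\,dy,\qquad h(\rmM K,x)=\int_K|\langle x,y\rangle|\,dy.$$
Integrating over $K_o\setminus K$ instead of $K$ defines $m_*(K)$ and $\rmM_*K$.

\begin{theorem}[Ludwig \cite{Ludwig}]\label{thm:L}
The continuous $GL(n)$ equivariant Minkowski valuations on $\calK^n_0$ are precisely the maps $K\mapsto a_1K+a_2(-K)$ with $a_1,a_2\geq0$ and the maps $K\mapsto a_1m(K)+a_2\rmM K$ with $a_1\in\RR$, $a_2\geq0$.
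\end{theorem}

Our subject is the following extension, which is stated in \cite{Wannerer} for $n\geq3$.

\begin{theorem}[Wannerer \cite{Wannerer}]\label{thm:W}
The continuous $GL(n)$ equivariant Minkowski valuations on $\calK^n$ are precisely the maps
\begin{equation}\label{eq:type0}
\Phi K=a_1K+a_2(-K)+a_3K_o+a_4(-K_o)
\end{equation}
with $a_1,a_2,a_3,a_4\geq0$ and the maps
\begin{equation}\label{eq:type1}
\Phi K=a_1m(K)+a_2m_*(K)+a_3\rmM K+a_4\rmM_*K
\end{equation}
with $a_1,a_2\in\RR$ and $a_3,a_4\geq0$.
\end{theorem}

As in \cite{Wannerer}, the ``only if'' part will be proved assuming only that $\Phi$ has some weight $q$. The plane needs no separate treatment.

The original proof imports three results from \cite{Ludwig}: the $SL(n)$ version of Theorem~\ref{thm:L}, the explicit solution of a functional equation in two variables, and a lemma that passes from two variables to $n$. The functional equation comes from cutting an edge of the standard simplex in an arbitrary ratio. More general classifications, without homogeneity or with other ranges, were later found by Haberl \cite{Haberl}, Parapatits \cite{Parapatits}, Li and Leng \cite{LiLeng}, and Li \cite{Li}. They use the same family of cuts. In \cite{Li}, for instance, uniqueness of solutions is proved by induction on the number of nonzero coordinates, with cases according to their signs and order.

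We cut edges only at their midpoints, and we solve no functional equation. For $q=1$ the cut says that a support function has a mean value property. By a maximum principle, this function is determined by its values at the two vectors $\pm(1,\ldots,1)$. Applied to two simplices, this yields the four constants in \eqref{eq:type1} together with their signs. The same cut excludes all other positive weights. Apart from textbook facts on support functions, volume and polytopes (see \cite{Schneider}), nothing is quoted.

Several ingredients are borrowed, although we prove them here. Cutting the standard simplex into two linear images of itself is Ludwig's idea \cite{Ludwig}. Lemma~\ref{lem:simplices} is a variant of \cite[Lemma~2]{Wannerer}, which extends \cite[Lemma~2]{Ludwig}. The first step in the proof of Proposition~\ref{prop:trivial} is also used in \cite{Wannerer}, and Section~\ref{sec:0} streamlines \cite[Section~3]{Wannerer}. The proof of Lemma~\ref{lem:max} is the classical one for discrete harmonic functions. Its use in place of the three imported results is the main point of this article.

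\section{Auxiliary results}

In this section we verify the ``if'' part of Theorem~\ref{thm:W}, reduce the converse to simplices, and show that only the weights $0$ and $1$ occur. Recall that $h(K,\cdot)$ is sublinear and determines $K$, that $h(K+L,\cdot)=h(K,\cdot)+h(L,\cdot)$, and that $h(\phi K,x)=h(K,\phi^tx)$ for every linear map $\phi$. Convergence in $\calK^n$ is equivalent to pointwise convergence of support functions.

\begin{lemma}\label{lem:examples}
The maps \eqref{eq:type0} and \eqref{eq:type1} are continuous $GL(n)$ equivariant Minkowski valuations, of weight $0$ and $1$, respectively.
\end{lemma}

\begin{proof}
If $K\cup L$ is convex, then every segment from a point of $K$ to a point of $L$ meets $K\cap L$. So the support functions of $K\cup L$ and $K\cap L$ are the maximum and the minimum of those of $K$ and $L$, and $K\mapsto\pm K$ are Minkowski valuations. Since $K_o=\bigcup_{0\leq t\leq1}tK$, the same observation, applied to segments on rays from the origin, gives
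$$(K\cup L)_o=K_o\cup L_o,\qquad (K\cap L)_o=K_o\cap L_o.$$
Moreover, $h(K_o,\cdot)=\max\{h(K,\cdot),0\}$. Hence composition with $K\mapsto K_o$ turns continuous valuations into continuous valuations.

For continuous $g$, the integral $\int_Kg$ is a continuous valuation in $K$, and therefore so is $\int_{K_o\setminus K}g=\int_{K_o}g-\int_Kg$. Taking $g=\langle x,\cdot\rangle$ and $g=|\langle x,\cdot\rangle|$ covers $m$, $m_*$, $\rmM$ and $\rmM_*$. Equivariance follows from $(\phi K)_o=\phi K_o$ and a change of variables.
\end{proof}

Continuity allows us to apply singular maps.

\begin{lemma}\label{lem:singular}
Let $\Phi:\calK^n\to\calK^n$ be continuous and of weight $q$, let $K\in\calK^n$, and let $\phi$ be a singular linear map of $\RR^n$.
\begin{itemize}
\item[(i)] If $q<0$, then $\Phi K=\{0\}$.
\item[(ii)] If $q=0$, then $\Phi(\phi K)=\phi\Phi K$.
\item[(iii)] If $q>0$, then $\Phi(\phi K)=\{0\}$. In particular, $\Phi$ vanishes on bodies lying in a hyperplane through the origin.
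\end{itemize}
\end{lemma}

\begin{proof}
Choose $\phi_k\to\phi$ with $\det\phi_k>0$, and let $k\to\infty$ in
$$\Phi(\phi_kK)=(\det\phi_k)^q\,\phi_k\Phi K.$$
This gives (ii) and (iii). For $q<0$ it gives $\phi\Phi K=\{0\}$, and (i) follows by taking for $\phi$ the projections onto the coordinate axes.
\end{proof}

The next lemma will be used with $d=1$ and $d=n$. A \emph{dissection} of a $k$-polytope is a representation as a finite union of $k$-polytopes with disjoint relative interiors.

\begin{lemma}\label{lem:simplices}
Let $d\geq1$. A continuous valuation $\mu:\calK^d\to\RR$ that vanishes on $[v_1,\ldots,v_d]$ and $[0,v_1,\ldots,v_d]$ for all $v_1,\ldots,v_d\in\RR^d$, distinct or not, is zero.
\end{lemma}

\begin{proof}
By continuity it suffices to show $\mu(P)=0$ for polytopes $P$. We use induction on $k=\dim P$. The case $k=0$ is part of the hypothesis.

Suppose that $\mu$ vanishes on polytopes of dimension less than $k$. Then $\mu$ is additive when a $k$-polytope is cut in two by a hyperplane. It follows that $\mu(P)=\sum\mu(P_i)$ for every dissection of a $k$-polytope $P$ into polytopes $P_i$. Indeed, on cutting successively along the affine hulls of all facets of the $P_i$, both sides become the sum of $\mu$ over the resulting $k$-dimensional cells.

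If $k<d$, dissect $P$ into simplices. These have at most $d$ vertices, so $\mu(P)=0$.

If $k=d$, describe $P$ by inequalities $\langle u_F,y\rangle\leq c_F$, one for each facet $F$. For $c_F\neq0$, a triangulation of $F$ dissects the pyramid $F_o$ into simplices $[0,v_1,\ldots,v_d]$, so $\mu(F_o)=0$. A ray from the origin that meets $P\setminus\{0\}$ leaves $P$ through a facet with $c_F>0$ and, unless $0\in P$, enters it through a facet with $c_F<0$. Hence $P_o$ has one dissection into the $F_o$ with $c_F>0$, and another into $P$ and the $F_o$ with $c_F<0$. The first gives $\mu(P_o)=0$ and the second gives $\mu(P)=\mu(P_o)$.
\end{proof}

Let $e_1,\ldots,e_n$ be the standard basis, and put
$$S=[e_1,\ldots,e_n],\qquad T=[0,e_1,\ldots,e_n].$$
For $i\neq j$, let $\phi_{ij}$ be the linear map that sends $e_i$ to $(e_i+e_j)/2$ and fixes the other basis vectors. Its determinant is $1/2$. Its transpose replaces the coordinate $x_i$ of $x$ by $(x_i+x_j)/2$ and keeps the other coordinates.

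\begin{lemma}\label{lem:halving}
Let $\Phi,\Psi:\calK^n\to\calK^n$ be continuous Minkowski valuations of weight $q>0$.
\begin{itemize}
\item[(i)] If $\Phi S=\Psi S$ and $\Phi T=\Psi T$, then $\Phi=\Psi$.
\item[(ii)] Each of the bodies $A=\Phi S$ and $A=\Phi T$ satisfies
\begin{equation}\label{eq:halving}
2^qA=\phi_{ij}A+\phi_{ji}A\qquad\text{for all } i\neq j.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $v_1,\ldots,v_n\in\RR^n$, order them so that the matrix $\phi$ with these columns has $\det\phi\geq0$. By \eqref{eq:equi} or Lemma~\ref{lem:singular}(iii), $\Phi$ and $\Psi$ agree on $\phi S=[v_1,\ldots,v_n]$ and on $\phi T=[0,v_1,\ldots,v_n]$. Now apply Lemma~\ref{lem:simplices} to $\mu(K)=h(\Phi K,x)-h(\Psi K,x)$ for each $x$.

(ii) The hyperplane $\{y_i=y_j\}$ cuts $P\in\{S,T\}$ into $\phi_{ij}P$ and $\phi_{ji}P$, and $\Phi$ vanishes on their intersection by Lemma~\ref{lem:singular}(iii). Thus
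\[
\Phi P=\Phi(\phi_{ij}P)+\Phi(\phi_{ji}P)=2^{-q}(\phi_{ij}\Phi P+\phi_{ji}\Phi P).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trivial}
If $\Phi:\calK^n\to\calK^n$ is a continuous Minkowski valuation of weight $q\neq0,1$, then $\Phi K=\{0\}$ for all $K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:singular}(i) we may assume $q>0$. Let $A$ be $\Phi S$ or $\Phi T$. If $x_1=x_2$, then $\phi_{12}^tx=\phi_{21}^tx=x$, and \eqref{eq:halving} gives $2^qh(A,x)=2h(A,x)$. As $q\neq1$, the support function of $A$ vanishes on the hyperplane $\{x_1=x_2\}$, that is,
$$A\subset\spn\{e_1-e_2\}.$$
On this line both $\phi_{12}$ and $\phi_{21}$ act as multiplication by $1/2$. So \eqref{eq:halving} reads $2^qA=A$, and $q\neq0$ forces $A=\{0\}$. Lemma~\ref{lem:halving}(i) finishes the proof.
\end{proof}

\section{Proof of the main result in the case $q=0$}\label{sec:0}

In weight $0$ the problem is one-dimensional.

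\begin{theorem}\label{thm:0}
Every continuous Minkowski valuation $\Phi:\calK^n\to\calK^n$ of weight $0$ has the form \eqref{eq:type0} with $a_1,a_2,a_3,a_4\geq0$.
\end{theorem}

\begin{proof}
For $I\in\calK^1$ put $\mu(I)=h(\Phi(Ie_1),e_1)$, where $Ie_1=\{te_1:t\in I\}$. This is a continuous valuation with $\mu(tI)=t\mu(I)$ for $t>0$; in particular $\mu(\{0\})=0$. Choose real numbers $a_1,\ldots,a_4$ with
\begin{align*}
\mu([0,1])&=a_1+a_3, & \mu(\{1\})&=\mu([0,1])-a_2,\\
\mu([-1,0])&=a_2+a_4, & \mu(\{-1\})&=\mu([-1,0])-a_1.
\end{align*}
Then the equation
$$\mu(I)=a_1\max I+a_2\max(-I)+a_3\max I_o+a_4\max(-I_o)$$
holds for these four sets. By homogeneity it holds for all $\{v\}$ and $[0,v]$, and by Lemma~\ref{lem:simplices} for all $I$.

Given $K\in\calK^n$ and $x\in\RR^n$, consider the singular map $\phi y=\langle x,y\rangle e_1$. We have $\phi^te_1=x$ and $\phi K=Ie_1$ with $I=\{\langle x,y\rangle:y\in K\}$. By Lemma~\ref{lem:singular}(ii), $h(\Phi K,x)=h(\phi\Phi K,e_1)=\mu(I)$, that is,
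\begin{equation}\label{eq:formal}
h(\Phi K,x)=a_1h(K,x)+a_2h(-K,x)+a_3h(K_o,x)+a_4h(-K_o,x).
\end{equation}

It remains to determine the signs. By subadditivity,
$$\delta(L)=h(L,e_1)+h(L,e_2)-h(L,e_1+e_2)\geq0$$
for all $L\in\calK^n$. The quadruple $(\delta(K),\delta(-K),\delta(K_o),\delta(-K_o))$ equals
\begin{align*}
(0,1,0,0)&\quad\text{for } K=[e_1,e_2,e_1+e_2],\\
(0,0,1,0)&\quad\text{for } K=[-e_2,e_1-e_2].
\end{align*}
By \eqref{eq:formal}, the first body gives $a_2=\delta(\Phi K)$ and $a_1=\delta(\Phi(-K))$, and the second gives $a_3=\delta(\Phi K)$ and $a_4=\delta(\Phi(-K))$. So all $a_i$ are nonnegative, and \eqref{eq:formal} is \eqref{eq:type0}.
\end{proof}

\section{Proof of the main result in the case $q=1$}

For $q=1$, equation \eqref{eq:halving} is a mean value property of $h(A,\cdot)$, and there is a corresponding maximum principle. Put $e=e_1+\cdots+e_n$.

\begin{lemma}\label{lem:max}
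Let $f:\RR^n\to\RR$ be continuous and satisfy
\begin{equation}\label{eq:mean}
f(x)=\tfrac12f(\phi_{ij}^tx)+\tfrac12f(\phi_{ji}^tx)
\end{equation}
for all $x$ and all $i\neq j$. If $f$ vanishes on $\spn\{e\}$, then $f=0$.
\end{lemma}

\begin{proof}
Fix a cube $C=[-R,R]^n$. The points of $C$ at which $|f|$ attains its maximum over $C$ form a compact set. Let $x$ be such a point with the largest sum of coordinates.

Suppose that $x_i<x_j$ for some $i,j$. Both $\phi_{ij}^tx$ and $\phi_{ji}^tx$ lie in $C$, so by \eqref{eq:mean} both are maximum points of $|f|$. But $\phi_{ij}^tx$ has a larger sum of coordinates than $x$, a contradiction. Hence $x\in\spn\{e\}$ and $\max_C|f|=|f(x)|=0$.
\end{proof}

\begin{theorem}\label{thm:1}
Every continuous Minkowski valuation $\Phi:\calK^n\to\calK^n$ of weight $1$ has the form \eqref{eq:type1} with $a_1,a_2\in\RR$ and $a_3,a_4\geq0$.
\end{theorem}

\begin{proof}
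Put $\kappa=\int_T\langle e,y\rangle\,dy>0$ and define $a_1,\ldots,a_4$ by
$$h(\Phi T,\pm e)=\kappa(a_3\pm a_1),\qquad h(\Phi S,\pm e)=\kappa(a_4\pm a_2).$$
Since $h(A,e)+h(A,-e)\geq0$ for every convex body $A$, we have $a_3,a_4\geq0$. Let $\Psi$ be the map \eqref{eq:type1} with these constants. By Lemma~\ref{lem:examples} it is a continuous Minkowski valuation of weight $1$. As $S_o=T_o=T$ and $S$ has volume zero,
$$\Psi T=a_1m(T)+a_3\rmM T,\qquad \Psi S=a_2m(T)+a_4\rmM T.$$
Also $\langle m(T),e\rangle=h(\rmM T,\pm e)=\kappa$, because $\langle e,\cdot\rangle\geq0$ on $T$. So for $P\in\{S,T\}$ the continuous function
$$f=h(\Phi P,\cdot)-h(\Psi P,\cdot)$$
vanishes at $\pm e$, and by homogeneity on $\spn\{e\}$. It satisfies \eqref{eq:mean} by Lemma~\ref{lem:halving}(ii), applied to $\Phi$ and to $\Psi$. Lemma~\ref{lem:max} gives $f=0$. Thus $\Phi$ and $\Psi$ agree on $S$ and $T$, and $\Phi=\Psi$ by Lemma~\ref{lem:halving}(i).
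\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:L} and \ref{thm:W}]
Theorem~\ref{thm:W} is the combination of Lemma~\ref{lem:examples}, Proposition~\ref{prop:trivial}, and Theorems~\ref{thm:0} and~\ref{thm:1}.

If $\Phi$ is a continuous $GL(n)$ equivariant Minkowski valuation on $\calK_0^n$, then the proof of Lemma~\ref{lem:examples} shows that $K\mapsto\Phi(K_o)$ is one on $\calK^n$. For $K\in\calK_0^n$ we have $K_o=K$, $m_*(K)=0$ and $\rmM_*K=\{0\}$. Hence Theorem~\ref{thm:L} follows from Theorem~\ref{thm:W}.
\end{proof}

\end{document}
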